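\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Continuous geodesic foliations in higher rank]{Continuous geodesic foliations of constant type in locally symmetric spaces of higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C12, 53C35, 37A17}
\keywords{Geodesic Foliation, Locally Symmetric Space, Cohomological Dimension, Homogeneous Flow}

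\begin{document}

\begin{abstract}
On closed locally symmetric spaces of higher rank, we consider continuous foliations by geodesics whose leaves are all congruent in the universal cover.
We prove that there are none if the universal cover is irreducible and different from $\mathrm{SL}(n,\mathbb H)/\mathrm{Sp}(n)$ and $\mathrm E_{6(-26)}/\mathrm F_4$.
In particular, no continuous geodesic foliation of these manifolds has a dense leaf.
This is a higher rank counterpart of Zeghib's theorem~\cite{Z93} on hyperbolic $3$-manifolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper takes to higher rank a theorem of Zeghib~\cite{Z93}: closed hyperbolic $3$-manifolds have no continuous foliation by geodesics.
A geodesic foliation is an invariant submanifold of the geodesic flow, and we refer to~\cite{Z95a,Z95b} for the theory of differentiable and rectifiable invariant sets in the Anosov case.
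For recent results on geodesic foliations and their time-dependent version, see~\cite{ABMZ}.

A \emph{continuous geodesic foliation} of a Riemannian manifold $M$ is a continuous line field such that a geodesic that is tangent to it at one time is tangent to it at all times.
Suppose that $M$ is a closed quotient of a symmetric space $X$ of noncompact type.
The lift of the line field to $X$ is spanned by a continuous unit vector field $V$.
The \emph{type} of a unit vector is its orbit under the identity component $G$ of the isometry group of $X$.
We say that the foliation has \emph{constant type} if all the vectors $V(p)$ have the same type.
This is automatic in rank one. In higher rank, the vectors of a given type form an ergodic component of the geodesic flow.

The problem is to decide whether $M$ can carry a continuous geodesic foliation.
The Euler characteristic is an obstruction, but it vanishes for quotients of $\mathrm{SL}(n,\R)/\mathrm{SO}(n)$ with $n\ge3$, for $G$ complex, and for $G=\mathrm{PSO}(p,q)^\circ$ with $pq$ odd.
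When $V$ is differentiable, one can use the Jacobi equation and the finiteness of the volume, as in~\cite[Section~5]{ABMZ}.
We know of no earlier obstruction in higher rank for fields that are only continuous, other than those to the existence of the vector field itself.

We prove the following.

\begin{theorem}[Non-existence for constant type]\label{thmA}
Let $X$ be an irreducible symmetric space of noncompact type and rank at least $2$, with
\begin{equation}\label{eq:exc}
X\neq \mathrm{SL}(n,\mathbb H)/\mathrm{Sp}(n)
\qquad\text{and}\qquad
X\ne \mathrm E_{6(-26)}/\mathrm F_4 .
\end{equation}
Then no closed manifold locally isometric to $X$ has a continuous geodesic foliation of constant type.
\end{theorem}

Section~\ref{sec:cross} ends with the proof of Theorem~\ref{thmA}.

\begin{corollary}\label{cor}
Let $M$ be a closed manifold locally isometric to such an $X$.
Then no continuous geodesic foliation of $M$ has a dense leaf, and $M$ has no continuous foliation by maximal flats.
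\end{corollary}

Indeed, the type is constant along the leaves. Modulo a finite group, it defines a continuous function on $M$, so a dense leaf makes it constant.
Given a foliation by maximal flats, one can choose a Weyl chamber continuously on a finite cover of $M$, and the barycentric direction defines a geodesic foliation of constant type.

In the proof, dimension theory takes the place of derivatives.
The endpoints of the leaves form a subset of a flag manifold.
Because $X$ is a manifold, the top-dimensional cycles of this subset that come from unstable sets have only finitely many local models.
A convexity argument moves such a cycle into a totally geodesic subspace in which it is Zariski dense.
We then show that the relevant factors of this subspace have rank one. Their dimensions leave only a real hyperbolic space, and there two leaves must cross.

Theorem~\ref{thmA} does not solve the problem in full generality.
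First, we do not exclude foliations of non-constant type.
Constant type is used in an essential way in Lemma~\ref{lem:dim}, because leaves of different types drift apart along the flats.
Second, we do not know whether~\eqref{eq:exc} can be removed.
This hypothesis enters only in the dimension count of Lemma~\ref{lem:lie}, which fails because of large quaternionic and octonionic hyperbolic subspaces.

Several steps have antecedents.
Lemma~\ref{lem:dim} bounds a dimension by that of the blow-ups, as is done for the Nagata dimension in~\cite{LR}.
The group in Proposition~\ref{prop:hol} is a version of Brin's transitivity group~\cite{Brin}, and the statement is close to the density theorem of Benoist~\cite{Ben}.
The commutator argument in Proposition~\ref{prop:rank} is a topological form of the high entropy method of Einsiedler and Katok~\cite{EK}.
Playing the dynamics against the disjointness of the leaves goes back to~\cite{Z93}.

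\subsection*{Plan of the paper}
Section~\ref{sec:prel} fixes the notation and lists the results that we quote.
Section~\ref{sec:cycles} introduces cycles of endpoints and proves their finiteness.
In Section~\ref{sec:convex} we move them into a totally geodesic subspace, and in Section~\ref{sec:rec} we find their symmetries.
Section~\ref{sec:cross} uses that the leaves are disjoint.
Two examples are given in Section~\ref{sec:ex}.
Appendix~\ref{sec:app} contains the count of dimensions.

\section{Preliminaries and notation}\label{sec:prel}

Until the end of Section~\ref{sec:cross}, $X=G/K$ is irreducible of rank at least $2$, and $M=\Gamma\backslash X$ is closed and has a continuous geodesic foliation of constant type.
Passing to a finite cover, we assume that $\Gamma\subset G$ and that $\Gamma$ preserves $V$.
Let $o=K$, let $\theta$ be the Cartan involution, and write $\fr g=\fr k\oplus\fr p$.
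Let $H\in\fr p$ represent the type, and set $a_t=\exp(tH)$. We have
\[
\fr g=\fr u\oplus\fr z\oplus\fr s ,
\]
where $\ad H$ is negative on $\fr u$, zero on $\fr z$ and positive on $\fr s$.
Let $U=\exp\fr u$, $S=\exp\fr s$ and $N=\dim U$. Let $Z$ be the centralizer of $H$, and $P=ZS$.
For $t>0$, the map $g\mapsto a_{-t}ga_t$ expands $U$ and contracts $S$.
We give $U$ a left-invariant Riemannian metric for which the eigenspaces of $\ad H$ are orthogonal, and $B_R$ is the open ball of radius $R$ about~$1$.

The flag manifold $F=G/P$ is the $G$-orbit of the forward endpoint of $t\mapsto a_to$ in the visual boundary of $X$.
The map $u\mapsto guP$ is an algebraic chart of $F$, with dense image.
Let $e:X\to F$ be the continuous map that sends a point to the forward endpoint of its leaf. Define
\[
\Lambda=\{g\in G:\ t\mapsto ga_to\text{ is an oriented leaf}\},
\qquad
U(g)=\{u\in U: gu\in\Lambda\}.
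\]
The set $\Lambda$ is closed, $\Gamma\Lambda a_t=\Lambda$, and $\Gamma\backslash\Lambda$ is compact.
Since only one leaf passes through each point,
\begin{equation}\label{eq:graph}
g\in\Lambda,\quad \kappa\in K,\quad g\kappa\in\Lambda\quad\Longrightarrow\quad\kappa\in Z .
\end{equation}

All homology and cohomology groups have coefficients in $\mathbb Z/2$.
Let $T$ be a locally closed subset of a manifold.
We denote by $\dim T$ the largest $j$ such that the compactly supported \v Cech cohomology $H^j_c(O)$ is nonzero for some open $O\subset T$.
We use the following standard facts; see~\cite{Bre}.
The dimension is local and monotone, and the dimension of a finite union of closed sets is the maximum of their dimensions.
If $f$ is a continuous map on a compact $T$, then
\begin{equation}\label{eq:hur}
\dim T\le \dim f(T)+\max_y\dim f^{-1}(y).
\end{equation}
In particular, the dimension of a product is at most the sum of the dimensions.
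By Alexander duality, a closed set $T\subset U$ has $\dim T\le k$ if and only if the singular homology $H_j(O,O\setminus T)$ vanishes for all open $O\subset U$ and all $j<N-k$.

Let $\bar H_k(T)$ be the dual of $H^k_c(T)$, that is, the Borel--Moore homology of $T$.
If $\dim T\le k$, then $O\mapsto\bar H_k(O)$ is a sheaf on $T$. Moreover, for $T'\subset T$ closed, $\bar H_k(T')$ injects into $\bar H_k(T)$, and its image consists of the classes supported in $T'$.
A \emph{$k$-cycle} in an open set $O\subset F$ is an element of $\bar H_k(T)$, for some relatively closed $T\subset O$ with $\dim T\le k$, up to these injections.
Thus $k$-cycles form a sheaf on $F$, on which $G$ acts.

We quote two results on Lie groups. The Zariski topology is always the real one.

\begin{lemma}[\cite{Mar,Mos}]\label{lem:red}
The Zariski closure in $G$ of a subsemigroup of $\Gamma$ is a reductive group, and it is stable under some Cartan involution of $G$.
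\end{lemma}

Indeed, the closure is a group. By Margulis' theorem, $\Gamma$ comes from a $\mathbb Q$-group, which has no nontrivial unipotent rational points because $\Gamma$ is cocompact.
Hence its $\mathbb Q$-subgroups are reductive. The second statement is Mostow's.

\begin{theorem}[Mozes~\cite{Moz}]\label{thm:mozes}
Let $G_1\subset G$ be a connected subgroup with Lie algebra $\fr{sl}(2,\R)$.
A probability measure on $\Gamma\backslash G$ that is invariant under the connected upper triangular subgroup of $G_1$ is invariant under $G_1$.
\end{theorem}

\section{Cycles of endpoints}\label{sec:cycles}

\subsection{The dimension of the set of endpoints}
Set
\[
k=\max_{g\in\Lambda}\dim U(g).
\]

\begin{lemma}\label{lem:dim}
If $C\subset X$ is compact, then $\dim e(C)\le k$.
\end{lemma}

\begin{proof}
Let $\cl U$ be the family of all closed subsets of the sets $U(g)$, $g\in\Lambda$.
It is compact in the Chabauty topology, and its members have dimension at most $k$.

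We first claim that, for all $R,\epsilon>0$, there are $R',\epsilon'>0$ and a neighborhood $\cl U'$ of $\cl U$ with the following property.
If $E\in\cl U'$ and $-1\le j<N-k-1$, then each reduced singular $j$-cycle in $B_R$ at distance at least $\epsilon$ from $E$ bounds a chain in $B_{R'}$ at distance at least $\epsilon'$ from $E$.

To see this, let $E_0\in\cl U$. Take a compact polyhedron $\Pi\subset U\setminus E_0$ that contains the points of $\bar B_R$ at distance at least $\epsilon/2$ from $E_0$.
In the given degrees, the reduced homology of $U\setminus E_0$ vanishes, so that of $\Pi$ dies in a compact set $\Pi'\subset U\setminus E_0$.
This gives the property for all $E$ near $E_0$. The claim follows from the compactness of $\cl U$.

We apply the claim $N-k$ times in succession, each time with $\epsilon$ equal to the previous $\epsilon'\le1$ and with $R$ larger than the previous $R'+10$. Let $\cl U'$ be the intersection of the resulting neighborhoods.

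Next, let $T\subset U$ be a compact set such that
\begin{equation}\label{eq:zoom}
a_{-t}u^{-1}Ta_t\in\cl U'\qquad\text{for all }u\in T\text{ and }t\ge0 .
\end{equation}
We show that $\dim T\le k$.
Let $\zeta$ be a relative singular cycle of $(O,O\setminus T)$ of degree less than $N-k$.
After conjugating by $a_{-t}$, the distances from $\zeta$ to $U\setminus O$ and from $\partial\zeta$ to $T$ are as large as we wish.
Subdivide $\zeta$ into simplices of diameter at most $1$.

We keep the simplices at distance at least $1$ from $T$.
We replace each of the others, by induction on its dimension, with a chain in $U\setminus T$ that fills its modified boundary. The chain is given by the claim, applied to $u^{-1}T$ for a nearby $u\in T$.
The result is a chain in $U\setminus T$ with boundary $\partial\zeta$.
Each simplex has moved by a bounded amount and $U$ is uniformly contractible, so the new chain is homologous to $\zeta$ in $O$.
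Hence the class of $\zeta$ is zero.

Finally, let $g_0\in\Lambda$. Let $W$ be a compact neighborhood of $1$ in $P$ with $a_{-t}Wa_t\subset W$ for $t\ge0$, and set $T=\{u\in\bar B_1: g_0uW\cap\Lambda\ne\emptyset\}$.
If $u\in T$ and $v\in a_{-t}u^{-1}Ta_t$, then $g_0ua_tvW$ meets $\Lambda$.
Since $\Gamma\backslash\Lambda$ is compact, every limit of the sets $a_{-t}u^{-1}Ta_t$, as $W$ shrinks to $1$, belongs to $\cl U$.
So~\eqref{eq:zoom} holds for small $W$.
The set $g_0TP$ contains the image under $e$ of a neighborhood of $g_0o$, and finitely many such neighborhoods cover $C$.
\end{proof}

Let $k^-$ be the number $k$ for the field $-V$.
The map that sends a point to the two endpoints of its leaf has fibers contained in translates of $Zo$, which has dimension $\dim X-N$.
By Lemma~\ref{lem:dim} and~\eqref{eq:hur}, we get $k+k^-\ge N$.
Up to replacing $V$ with $-V$, we assume from now on that
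\begin{equation}\label{eq:half}
k\ge N/2 .
\end{equation}

\subsection{Plaques}

\begin{definition}[Plaque]
Let $0<R\le\infty$.
Consider a pair $x=(g,c)$, where $g\in G$ and $c$ is a $k$-cycle in $gB_RP$ with $gP\in\spt c$.
We call $g$ the \emph{frame} of $x$, and we set
\[
A(x)=\{u\in B_R: guP\in\spt c\}.
\]
The pair is a \emph{plaque of radius $R$} if $gA(x)\subset\Lambda$.
A \emph{plaque} is a plaque of infinite radius.
\end{definition}

For $\gamma\in\Gamma$, $u\in A(x)$ and $z\in Z$, we write
\[
\gamma x=(\gamma g,\gamma c),\qquad xu=(gu,c),\qquad xz=(gz,c).
\]
Then $A(xu)=u^{-1}A(x)$ and $A(xz)=z^{-1}A(x)z$.
If $x$ is a plaque, then so are $\gamma x$, $xu$ and $xa_t$, while $xz$ need not be.
The \emph{sheet} of $x$ is the set $\{xu:u\in A(x)\}$.

We say that $x_n=(g_n,c_n)$ converges to $x=(g,c)$ if $g_n\to g$ and if, for each $R<\infty$, we have $c_n=c$ on $gB_RP$ for large $n$.
In this case, on each ball, $A(x_n)$ is the image of $A(x)$ under a change of charts that tends to the identity.

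\begin{proposition}[Finiteness]\label{prop:fin}
A sequence of plaques whose radii tend to infinity has a subsequence that converges, modulo $\Gamma$, to a plaque.
The set of plaques modulo $\Gamma$ is a nonempty compact metrizable space.
\end{proposition}

\begin{proof}
Fix $g_0\in\Lambda$ and $R<\infty$. Set $O_1=g_0B_RP$ and $O_2=g_0B_{R+1}P$.
Let $(g,c)$ be a plaque of radius $R+2$, with $g$ so close to $g_0$ that $O_2\subset gB_{R+2}P$.
Let $C\subset X$ be a closed ball that contains $gB_{R+2}o$ for all these $g$, and set $C_i=C\cap e^{-1}(O_i)$.

The map $guP\mapsto guo$ is a section of $e$ over $\spt c$.
Hence $c|_{O_2}$ is the image of a class of $\bar H_k(C_2)$ under the proper map $e:C_2\to e(C)\cap O_2$. Here we use Lemma~\ref{lem:dim} to regard this image as a $k$-cycle.
Now $C_1$ is a relatively compact open subset of the manifold with boundary $C_2$, so the restriction $\bar H_k(C_2)\to\bar H_k(C_1)$ has finite image.
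Therefore there are only finitely many possibilities for $c|_{O_1}$.

A diagonal argument gives the convergent subsequence, and the limit is a plaque because $\Lambda$ is closed.
The same finiteness shows that the topology has a countable basis.
By the definition of $k$, some $U(g)$ has an open subset with $\bar H_k\neq0$. So there is a plaque $x$ of positive radius.
A limit of $xa_t$ modulo $\Gamma$, as $t\to\infty$, is a plaque.
\end{proof}

\begin{proposition}[Persistence of endpoints]\label{prop:pers}
Let $x=(g,c)$ be a plaque, $E=A(x)\cap\bar B_r$ and $\partial E=A(x)\cap\partial B_r$. Let $\xi=gu_0P$ with $u_0\in E\setminus\partial E$.
Let $h:E\times[0,1]\to X$ be continuous, with $h_0(u)=guo$.
If $\xi\notin e(h(\partial E\times[0,1]))$, then $\xi\in e(h_1(E))$.
\end{proposition}

\begin{proof}
The set $T=e(h(E\times[0,1]))$ has dimension at most $k$.
Suppose that the conclusion fails. Take an open set $O\subset gB_rP$ that contains $\xi$ and is disjoint from $e(h(\partial E\times[0,1]))$ and from $e(h_1(E))$.
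The maps $e\circ h_0$ and $e\circ h_1$ are homotopic as maps of pairs $(E,\partial E)\to(T,T\setminus O)$.
So they induce the same map $\bar H_k(E\setminus\partial E)\to\bar H_k(T\cap O)$.
The first sends $c$ to $c|_O\neq0$, while the second is zero.
\end{proof}

\section{Consequences of convexity}\label{sec:convex}

For a subgroup $L\subset G$ we write $U_L=U\cap L$, and similarly for $S$, $Z$ and the Lie algebras.

\begin{proposition}\label{prop:descent}
For a suitable choice of $o$ and $H$, there are a $\theta$-stable subgroup $L\subset G$ with $H\in\fr l$, a subgroup $\Gamma_L\subset\Gamma\cap L$, and a nonempty closed set $\tilde{\cl Y}$ of plaques with frames in $L$, such that:
\begin{enumerate}[label=(\roman*)]
\item $L$ is the identity component of an algebraic group;
\item $\tilde{\cl Y}$ is a union of sheets, it is invariant under $\Gamma_L$ and $a_t$, and $\cl Y=\Gamma_L\backslash\tilde{\cl Y}$ is compact;
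\item if $x\in\tilde{\cl Y}$, then $A(x)\subset U_L$;
\item if $x\in\tilde{\cl Y}$, an analytic germ at $1\in U_L$ that vanishes on $A(x)$ is zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the Zariski closures in $F$ of the nonempty relatively open subsets of supports of plaques, and let $\cl V$ be minimal among them.
Let $\cl X$ be the set of plaques $(g,c)$ such that all nonempty relatively open subsets of $\spt c$ have closure $\cl V$. Let $\Gamma'$ be the stabilizer of $\cl V$ in $\Gamma$.

By minimality, some plaque of positive radius has this property.
Suppose that $x_n$ are plaques with this property, that their radii tend to infinity, and that $\gamma_nx_n$ converges. Then $\gamma_n\cl V$ is eventually constant, by the definition of convergence.
By Proposition~\ref{prop:fin}, it follows that $\cl X$ is nonempty and that $\Gamma'\backslash\cl X$ is compact.

Let $L$ be the identity component of the Zariski closure of $\Gamma'$.
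By Lemma~\ref{lem:red}, $L$ has a $\Gamma'$-invariant totally geodesic orbit $Y\subset X$, and $L$ is stable under the Cartan involutions at the points of $Y$.
The function $\ell(g,c)=d(go,Y)$ is bounded on $\cl X$ and attains its minimum $\ell_0$.
The distance from $Y$ is convex along geodesics, so $\ell$ is invariant under $a_t$.
It is also constant on sheets, because $d(gua_to,ga_to)\to0$ as $t\to-\infty$.

We claim that $\ell_0=0$.
Suppose that $\ell(x)=\ell_0>0$ for $x=(g,c)$, and set $E=A(x)\cap\bar B_2$.
Let $h$ move each point $guo$, $u\in E$, towards $Y$ by a distance $\epsilon$.
If $\epsilon$ is small, Proposition~\ref{prop:pers} applies to all $u\in A(x)\cap\bar B_1$. So the compact sets
\[
P_u=\{p\in P: gup\in\Lambda,\ gup\,o\in h_1(E)\}
\]
are nonempty.
For $p\in P_u$, the ray $t\mapsto gupa_to$ stays at bounded distance from $Y$. By convexity,
\begin{equation}\label{eq:lower}
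d(gupa_to,Y)\le\ell_0-\epsilon\qquad\text{for }t\ge0 .
\end{equation}

The map $u\mapsto P_u$ is upper semicontinuous, so it is continuous on a residual set~\cite{Fort}.
Let $u_0\in A(x)\cap B_1$ be a point of continuity, and let $z_0s_0\in P_{u_0}$, with $z_0\in Z$ and $s_0\in S$.
Let $x'=(g',c')\in\cl X$ be a limit of $xu_0a_{t_n}$ modulo $\Gamma'$, with $t_n\to\infty$.
Each $v\in A(x')$ is a limit of points $v_n=a_{-t_n}u_0^{-1}u_na_{t_n}$ with $u_n\in A(x)$.
Then $u_n\to u_0$, so there are $p_n\in P_{u_n}$ with $p_n\to z_0s_0$. Modulo $\Gamma'$,
\[
gu_np_na_{t_n}=(gu_0a_{t_n})\,v_n\,(a_{-t_n}p_na_{t_n})\longrightarrow g'vz_0 .
\]
Hence $g'A(x')z_0\subset\Lambda$, that is, $x'z_0\in\cl X$.
By~\eqref{eq:lower}, $\ell(x'z_0)\le\ell_0-\epsilon$. This contradiction proves the claim.

Take $(g,c)\in\cl X$ with $\ell(g,c)=0$, and replace $o$ and $H$ with $go$ and $\Ad_gH$.
This multiplies all frames on the right by $g^{-1}$.
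Now $o\in Y$, $H\in\fr l$, and some plaque of $\cl X$ has frame $1$.
Let $\tilde{\cl Y}$ consist of the plaques of $\cl X$ with frame in $L$, and let $\Gamma_L=\Gamma'\cap L$, which has finite index in $\Gamma'$.

If $x\in\tilde{\cl Y}$ and $u\in A(x)$, then $uo\in Y$, since $\ell$ is constant on sheets.
In the horospherical coordinates $X=U\times Zo$ we have $Y=U_L\times Z_Lo$, so $u\in U_L$.
This proves (i)--(iii).

The variety $\cl V$ is $L$-invariant, so $A(x)$ is Zariski dense in $U_L$ for all $x\in\tilde{\cl Y}$.
Let $f\ne0$ be an analytic germ that vanishes on $A(x)$.
For a suitable $\lambda$, the functions $v\mapsto \exp(\lambda t)f(a_tva_{-t})$ converge, as $t\to\infty$, to a nonzero polynomial on $U_L$.
This polynomial vanishes on $A(x')$ for any limit $x'\in\cl Y$ of $xa_t$, which is impossible. This proves (iv).
\end{proof}

Let $\fr l'$ be the subalgebra generated by $\fr u_L$ and $\fr s_L$, and let $L'$ be the corresponding connected group.
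Then $\fr l'$ is the sum of the simple ideals of $\fr l$ on which $\ad H\ne0$. We have
\begin{equation}\label{eq:H}
H=H'+H'',\qquad H'\in\fr l',\quad H''\text{ central in }\fr l .
\end{equation}
The algebra $\fr z\cap\fr l'$ is spanned by the $\fr z$-components of $[\fr s_L,\fr u_L]$. Let $Z'$ be the corresponding connected group.
We fix a maximal abelian subspace $\fr a'\subset\fr l'\cap\fr p$ that contains $H'$. By roots we mean the roots of $\fr a'$ in $\fr l'$.

\section{Consequences of recurrence}\label{sec:rec}

Let $\cl M$ be the set of nonempty closed subsets of $\cl Y$ that are unions of sheets.
Since $A(x)$ depends continuously on $x$, the closure of a sheet belongs to $\cl M$, and $\cl M$ is compact in the Hausdorff distance.
We fix a minimal element $\cl N\in\cl M$, with preimage $\tilde{\cl N}\subset\tilde{\cl Y}$.
Every sheet of $\cl N$ is dense in $\cl N$. Define the closed subgroup
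\[
D=\{z\in Z_L:\cl Nz=\cl N\}.
\]
Two plaques $(g,c)$ and $(g',c')$ \emph{have the same germ} if $gP=g'P$ and $c=c'$ near this point.

\begin{lemma}\label{lem:germ}
There are $t_n\to\infty$ with $\cl Na_{t_n}\to\cl N$.
If $(g,c)$ and $(gzs,c')$ are plaques of $\tilde{\cl N}$ with the same germ, where $z\in Z_L$ and $s\in S_L$, then $z\in D$.
\end{lemma}

\begin{proof}
Let $x=(g,c)$ and $x'$ be nearby plaques of $\tilde{\cl Y}$.
After a small move in its sheet, $x'$ has frame $gzs$ with $z$ and $s$ near $1$, and its cycle agrees with $c$ on a large ball.
Then $xa_t$ and $x'a_t$ remain close for all $t\ge0$.
It follows that the homeomorphisms of $\cl M$ induced by $a_t$, $t\ge0$, are equicontinuous.
A sequence of them converges uniformly. Since they are surjective, suitable differences $t_n\to\infty$ of the times give homeomorphisms that converge to the identity.

For the second statement, call the two plaques $x$ and $x'$.
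Along a subsequence, $xa_{t_n}\to y\in\cl N$. Then $x'a_{t_n}\to yz$, so $yz\in\cl N$.
The sheets of $y$ and of $yz$ are dense in $\cl N$, hence $\cl Nz=\cl N$.
\end{proof}

Up to conjugating $\Gamma$ by an element of $L$, any given plaque of $\tilde{\cl N}$ has frame $1$.

\begin{lemma}[Closing]\label{lem:close}
Let $x=(1,c)\in\tilde{\cl N}$ and $u\in A(x)$.
There are $t_n\to\infty$ and $\gamma_n\in\Gamma_L$ of the form
\begin{equation}\label{eq:close}
\gamma_n=(u_ns_n)\,\sigma_n\,(u_ns_n)^{-1},
\end{equation}
where $u_n\in A(x)$, $s_n\in S_L$ and $\sigma_n\in D$ satisfy $u_n\to u$, $s_n\to1$ and $a_{-t_n}\sigma_n\to1$.
Moreover, if $u\in B_R$ and $O=B_RP$, then for large $n$
\begin{equation}\label{eq:self}
\gamma_nO\subset O\qquad\text{and}\qquad\gamma_nc=c\ \text{ on }\gamma_nO .
\end{equation}
\end{lemma}

\begin{proof}
With $t_n$ as in Lemma~\ref{lem:germ}, the plaques $xua_{t_n}$ accumulate at a point of $\cl N$, whose sheet is dense.
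So, along a subsequence, there are $v_n\in A(x)$ and $\gamma_n\in\Gamma_L$ with $v_n\to u$ and $\gamma_n^{-1}xv_na_{t_n}\to x$.
In particular, $\gamma_n=v_na_{t_n}h_n$ with $h_n\to1$.
Thus $\gamma_n$ contracts $\bar O$ into a small neighborhood of $uP$, and~\eqref{eq:self} holds.
Its fixed point is $u_nP$, with $u_n\in A(x)$ and $u_n\to u$.

The $Z$- and $S$-components $z_n$ and $s_n'$ of $h_nu_n\in UZS$ tend to $1$.
With $\sigma_n=a_{t_n}z_n$, we have $\gamma_nu_n=u_n\sigma_ns'_n$.
The plaques $xu_n$ and $\gamma_nxu_n$ have the same germ, so $\sigma_n\in D$.
Conjugation by $\sigma_n^{-1}$ strongly contracts $S_L$. Hence the equation $\sigma_ns_n'=s_n\sigma_ns_n^{-1}$ has a solution $s_n\to1$.
\end{proof}

\begin{proposition}[Symmetries of $\cl N$]\label{prop:hol}
We have $Z'\subset D$.
Moreover, $\tilde{\cl N}$ contains two plaques with the same germ whose frames are $g$ and $gs$, with $1\ne s\in S_L$.
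\end{proposition}

\begin{proof}
Fix $x=(1,c)\in\tilde{\cl N}$ and $O=B_1P$.
The elements of $\Gamma_L$ that satisfy~\eqref{eq:self} form a semigroup $\Sigma$.
Let $J\subset L$ be the identity component of its Zariski closure, which is reductive by Lemma~\ref{lem:red}.

We first show that $L'\subset J$.
Consider the elements $\gamma=\kappa\sigma\kappa^{-1}\in\Sigma$ given by~\eqref{eq:close}, with $n$ so large that the spectra of $\Ad_\sigma$ on $\fr u$, $\fr z$ and $\fr s$ have disjoint sets of moduli.
Their fixed points $\kappa P$ are dense in $\spt c\cap O$.

The point $\kappa P$ is the unique attracting fixed point in $F$ of the hyperbolic part of $\gamma$. This hyperbolic part is conjugate in $J$ into a fixed maximal split torus of $J$.
The attracting point of an element of this torus is fixed by a given maximal split torus of $G$ containing it, and the latter has finitely many fixed points in $F$.
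So the points $\kappa P$ lie in finitely many $J$-orbits.
These orbits are semialgebraic. By Proposition~\ref{prop:descent}(iv), one of them is open in $LP/P$.

Take $\gamma$ with $\kappa P$ in this orbit.
Since $\fr j$ is $\Ad_\gamma$-invariant, it splits along $\Ad_\kappa\fr u$, $\Ad_\kappa\fr z$ and $\Ad_\kappa\fr s$. Since the orbit is open, $\fr j\supset\Ad_\kappa\fr u_L$.
The Killing form of $\fr g$ is nondegenerate on $\fr j$, so also $\fr j\supset\Ad_\kappa\fr s_L$.
Hence $\fr j\supset\fr l'$.

For $g\in UZS$, denote by $z(g)$ and $s(g)$ the components in $Z$ and $S$.
The map $s$ is regular on the Zariski open set $UZS\supset\Sigma$, and $S_L\subset J$.
So $s(\Sigma)$ is Zariski dense in $S_L$.

Let $\gamma\in\Sigma$ and $u\in A(x)\cap B_1$.
The plaque $\gamma xu$ has the same germ as a plaque in the sheet of $x$, so Lemma~\ref{lem:germ} gives $z(\gamma u)\in D$.
The closed subgroup $D$ is locally the zero set of analytic functions.
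By Proposition~\ref{prop:descent}(iv), $z(\gamma u)\in D$ for all $u\in U_L$ near $1$.
Differentiating at $u=1$, we get
\[
(\Ad_{s}W)_{\fr z}\in\fr d\qquad\text{for all }W\in\fr u_L\text{ and }s\in s(\Sigma).
\]
By Zariski density, this holds for all $s\in S_L$.
Differentiating at $s=1$, we see that $\fr d$ contains the $\fr z$-components of $[\fr s_L,\fr u_L]$. Thus $Z'\subset D$.

Finally, $S_L\ne\{1\}$ by~\eqref{eq:half}. Take $\gamma=uzs\in\Sigma$ with $s\ne1$.
The plaques $xuz$ and $\gamma x$ are as required.
\end{proof}

\section{Consequences of the disjointness of the leaves}\label{sec:cross}

\subsection{Factors of higher rank}

\begin{lemma}\label{lem:arc}
If $x\in\cl N$, then $A(x)$ contains no non-constant smooth curve.
\end{lemma}

\begin{proof}
Let $\omega$ be such a curve, and decompose $\omega^{-1}\dot\omega=\sum_\beta W_\beta$ along the root spaces.
Choose $B\in\fr a'$ near $H'$ at which the roots take distinct values, and set $b_t=\exp(tB)$.
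Among the roots with $W_\beta\not\equiv0$, let $\beta$ maximize $\lambda=-\beta(B)$. Choose $r_0$ with $W=W_\beta(r_0)\neq0$. Then
\[
b_{-t}\,\omega(r_0)^{-1}\omega\big(r_0+r\exp(-\lambda t)\big)\,b_t\longrightarrow\exp(rW)\qquad\text{as }t\to\infty .
\]
By Proposition~\ref{prop:hol}, the plaques $x\omega(r_0)b_t$ lie in $\cl N$. A limit $y$ of them has $\exp(\R W)\subset A(y)$.

The vectors $W$, $\theta W$ and $[W,\theta W]\in\fr a'$ span the Lie algebra $\fr{sl}(2,\R)$ of a connected group $G_1$.
If $g$ is a frame of $y$, then $g\exp(\R W)\exp(\R[W,\theta W])\subset\Lambda$.
The closure of this orbit in $\Gamma\backslash\Lambda$ carries an invariant probability measure, because the group is solvable.
By Theorem~\ref{thm:mozes}, $\Lambda$ contains a coset $hG_1$.
But $W+\theta W\in\fr k$ does not commute with $H$. This contradicts~\eqref{eq:graph}.
\end{proof}

\begin{proposition}\label{prop:rank}
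The simple ideals $\fr l_i$ of $\fr l'$ have real rank one. With $N_i=\dim(\fr u\cap\fr l_i)$,
\begin{equation}\label{eq:count}
k\le\sum_i(N_i-1).
\end{equation}
\end{proposition}

\begin{proof}
Let $B\in\fr z\cap\fr l'$ be $\R$-diagonalizable, with nonpositive eigenvalues on $\fr u_L$. Set $b_t=\exp(tB)$.
The formula $\pi_B(u)=\lim_{t\to\infty}b_tub_{-t}$ defines an endomorphism of $U_L$. Consider the condition
\begin{equation}\label{eq:pi}
\pi_B(A(x))\subset A(x).
\end{equation}
It is closed in $x\in\cl N$. Since $A(xb_{-t})=b_tA(x)b_{-t}$, it holds whenever $xb_{-t_n}\to x$ for some $t_n\to\infty$.

\emph{Step 1: no root vanishes on $H'$.}
Otherwise, $\fr z\cap\fr l'$ contains a copy of $\fr{sl}(2,\R)$, with elements $H_0\in\fr a'$ and $E$ such that $[H_0,E]=2E$.
This copy acts nontrivially on $\fr u_L$, since $\fr u_L$ and its dual $\fr s_L$ generate $\fr l'$.
Let $\lambda>0$ be the smallest number such that $B=H'+\lambda H_0$ has a kernel in $\fr u_L$.

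The solvable group $\exp(\R B)\exp(\R E)$ preserves a probability measure on $\cl N$. Let $x$ be in its support.
By Poincar\'e recurrence, $x$ satisfies~\eqref{eq:pi} for each $B_r=\Ad_{\exp(rE)}B$.
For $u\in A(x)$, the smooth curve $r\mapsto\pi_{B_r}(u)$ lies in $A(x)$, so it is constant by Lemma~\ref{lem:arc}.
Since $A(x)$ is Zariski dense, $d\pi_B$ commutes with $\ad E$ on $\fr u_L$.

Let $0\neq W\in\fr u_L$ be a root vector with $[B,W]=0$.
Its $H_0$-weight is positive, so $W=[E,W']$ for some $W'\in\fr u_L$ of $B$-weight $-2\lambda$.
Then $W=d\pi_B(W)=[E,d\pi_B(W')]=0$, which is absurd.

In particular, the identity component of $Z_L$ centralizes $\fr a'$.

\emph{Step 2: if $B\in\fr a'$, then~\eqref{eq:pi} holds for all $x\in\cl N$.}
Apply Lemma~\ref{lem:close} to $x=(1,c)$ and $u=1$. Fix a large $n$ and omit it from the notation.
As $m\to\infty$, the plaques $\gamma^{-m}xu\sigma^m\in\tilde{\cl N}$ converge. Indeed, their frames tend to $us$, and by~\eqref{eq:self} their cycles stabilize on each $\gamma^{-j}O$.
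The limit $p$ satisfies $p\sigma=\gamma p$, and its cycle agrees with $c$ on $O$.
So $p\to x$ as $n\to\infty$, and it is enough to prove~\eqref{eq:pi} for $p$.

The set $\cl F=\{y\in\cl N:y\sigma=y\}$ is compact and $b_t$-invariant, and it contains $p$.
Let $(g,c_1)$ and $(gh,c_2)$ be nearby lifts of two points of $\cl F$.
Since $\Gamma$ is discrete, $g\sigma g^{-1}=gh\sigma(gh)^{-1}$.
So $h$, which is near $1$, lies in the identity component of $Z_L$.
The cycles $c_1$ and $c_2$ agree near $gP$ and are invariant under the contraction $g\sigma g^{-1}$, so they are equal.
Thus nearby points of $\cl F$ differ by a small element that commutes with $b_t$.

By compactness, there are $t,t'$ with $t'-t$ arbitrarily large and $pb_{-t'}=pb_{-t}h$, with $h$ arbitrarily close to $1$.
Then $pb_{t-t'}=ph$. So $p$ is recurrent, and it satisfies~\eqref{eq:pi}.

\emph{Step 3: the ideals have rank one.}
Order the roots so that those of $\fr u_L$ are positive.
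For a simple root $\alpha$, let $U_\alpha\subset U_L$ be the subgroup given by the multiples of $\alpha$. The projection $\pi_\alpha:U_L\to U_\alpha$ is of the form $\pi_B$ with $B\in\fr a'$.
Fix $x\in\cl N$ and set $A=A(x)$. Step~2, applied at $xu$, gives
\begin{equation}\label{eq:swap}
u\,\pi_\alpha(u^{-1}v)\in A\qquad\text{for all }u,v\in A .
\end{equation}

Suppose that $\alpha$ and $\beta$ are adjacent simple roots.
Let $v_1\in\pi_\alpha(A)\subset A$ and $v_2\in\pi_\beta(A)\subset A$. Let $w\in A$ satisfy $\pi_\alpha(w)=\pi_\beta(w)=1$.
We apply~\eqref{eq:swap} four times, alternating $\alpha$ and $\beta$, with $v=v_1,v_2,1,1$. We obtain
\[
wv_1\in A,\qquad wv_1v_2\in A,\qquad wv_1v_2v_1^{-1}\in A,\qquad wv_1v_2v_1^{-1}v_2^{-1}\in A .
\]
By induction, $A$ contains all positive powers of the commutator of $v_1$ and $v_2$.
The groups $U_\alpha$ and $U_\beta$ do not commute. By Proposition~\ref{prop:descent}(iv), this commutator can be chosen nontrivial and arbitrarily close to $1$.
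Since $A$ is closed, it contains a ray $\{\exp(rW):r\ge0\}$ with $W\ne0$. This contradicts Lemma~\ref{lem:arc}.

So each $\fr l_i$ has rank one, and $U_L$ is the direct product of the groups $U_\alpha$.
By Step~2, $A\subset\prod_\alpha(A\cap U_\alpha)$.
By Lemma~\ref{lem:arc}, $A\cap U_\alpha$ has empty interior in $U_\alpha$, so its dimension is less than $\dim U_\alpha$.
Since $A$ supports a nonzero $k$-cycle, we get~\eqref{eq:count}.
\end{proof}

\subsection{A real hyperbolic factor}

\begin{proposition}\label{prop:real}
The algebra $\fr l'$ is not isomorphic to $\fr{so}(m+1,1)$ with $m\ge2$.
\end{proposition}

\begin{proof}
Suppose that it is.
By~\eqref{eq:H}, we have $a_t=a'_ta''_t$, with $a'_t\in Z'$ and $a''_t$ central in $L$.
After rescaling $H$, we identify $L'o$ with the half-space $\R^m\times(0,\infty)$, so that $o=(0,1)$ and $a'_t$ is the dilation by $\exp(t)$.
The group $S_L$ consists of the translations $s_p$, $p\in\R^m$.
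The group $U_L$ consists of the maps $u_v$, $v\in\R^m$, where $u_v$ fixes $0$ and sends $\infty$ to $v/|v|^2$.
We regard $A(x)$ as a subset of $\R^m$, so that $A(xa'_t)=\exp(t)A(x)$ and $A(xu_v)=A(x)-v$.

Let $y=(g,c)\in\tilde{\cl N}$ and $v\in A(y)$.
Since $a'_t\in D$, we have $gu_va'_ta''_{r}\in\Lambda$ for all $t,r\in\R$. That is,
\begin{equation}\label{eq:strip}
e(ga''_rq)=gu_vP
\end{equation}
for all $r$ and all points $q$ of the hyperbolic geodesic from $0$ to $v/|v|^2$.

Define $Q(y)=\{p\in\R^m:gs_p\in\Lambda\}$. For every $T\in\R$,
\begin{equation}\label{eq:Q}
e(gs_pa_To)=gP\quad\Longleftrightarrow\quad p\in Q(y).
\end{equation}
If $0<|v|<1$, the vertical line over $v$ crosses the geodesic from $0$ to $v/|v|^2$.
So~\eqref{eq:strip} and~\eqref{eq:Q} show that such a $v$ cannot lie in both $A(y)$ and $Q(y)$.
Since $\cl N$ is compact and $\Lambda$ is closed, there is $\eta\in(0,1/4)$ such that
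\begin{equation}\label{eq:gap}
y\in\cl N,\quad v\in A(y),\quad \tfrac14\le|v|\le\tfrac34\quad\Longrightarrow\quad d(v,Q(y))\ge\eta .
\end{equation}

We now make four choices.

First, the sheets of the compact space $\cl N$ are dense. So there is $R$ such that, for all $x,y\in\cl N$, some $w\in A(x)$ with $|w|\le R$ has the following property: the part of $A(xu_w)$ in the closed unit ball lies within $\eta/3$ of $A(y)$.

Second, the sets $A(x)$ are unbounded, because otherwise a limit of $xa'_{-t}$ would have $A=\{0\}$.
So some sheet contains two points that are far apart in the sheet and as close as we wish in $\cl N$.
This gives $x\in\cl N$, a vector $w_0$ with $|w_0|>3$, and a continuous map $\chi:\{w\in A(x):|w|\le R+1\}\to A(x)$ with
\begin{equation}\label{eq:chi}
|\chi(w)-w-w_0|<\eta/3 .
\end{equation}

Third, the group $Z'$ is transitive on $S_L\setminus\{1\}$, because $m\ge2$.
By Proposition~\ref{prop:hol}, there are $y,y'\in\tilde{\cl N}$ with the same germ and with frames $g$ and $gs_{-w_0}$.
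By the first choice, we can move $x$ in its sheet so that, in the closed unit ball, $A(x)$ lies within $\eta/3$ of $A(y)$.
After translating $\chi$, the bound~\eqref{eq:chi} still holds for $|w|\le1$.

Fourth, the plaques $ya'_{2T}$ lie in $\cl N$, where sheets are dense. So there are $T_n\to\infty$ and $v_n\in A(y)$ with $v_n\to0$, such that $y_n=yu_{v_n}$ satisfies $y_na'_{2T_n}\to x$ in $\cl N$.

Let $g_n$ be the frame of $y_n$. Set $A_n=\exp(2T_n)A(y_n)$ and $E_n=\{w\in A_n:|w|\le1/2\}$.
For $w\in A_n$, let $\xi_n(w)=g_nu_vP$, where $v=\exp(-2T_n)w$.
For large $n$, the set $E_n$ lies within $\eta/2$ of $A(y_n)$, and there is a continuous $\chi_n:E_n\to A_n$ that satisfies~\eqref{eq:chi}.

For bounded $p$ and $w$, the geodesic from $p$ to $\exp(2T)w/|w|^2$ first reaches the height $\exp(T)$ above a point $p+w+o(1)$, as $T\to\infty$.
We use this twice, together with~\eqref{eq:strip}.
The geodesics of $y_n$ start at $0$.
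Seen from the frame $g_n$, those of $y'$ start at $u_{v_n}^{-1}(-w_0)=-w_0+o(1)$. For large $n$ they reach all the points $\xi_n(\chi_n(w))$, because $y$ and $y'$ have the same germ.
We obtain continuous maps $\phi_n,\psi_n:E_n\to\R^m$ with
\begin{align*}
\phi_n(w)&=w+o(1), & e(g_ns_{\phi_n(w)}a_{T_n}o)&=\xi_n(w),\\
\psi_n(w)&=\chi_n(w)-w_0+o(1), & e(g_ns_{\psi_n(w)}a_{T_n}o)&=\xi_n(\chi_n(w)).
\end{align*}

Fix a large $n$. We define a homotopy $h$ on $E_n$ in two stages.
First, we move $g_nu_vo$ to $g_ns_{\phi_n(w)}a_{T_n}o$ through the points in~\eqref{eq:strip}. This does not change the value of $e$.
Then we move it through the points $g_ns_pa_{T_n}o$, with $p$ on the segment from $\phi_n(w)$ to $\psi_n(w)$.

If $|w|=1/2$, this segment stays at distance less than $\eta$ from a point $v'\in A(y_n)$ with $1/4\le|v'|\le3/4$.
By~\eqref{eq:gap} and~\eqref{eq:Q}, the value $\xi_n(0)=g_nP$ is not taken on the boundary of $E_n$ during the homotopy.
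It is not taken by $e\circ h_1=\xi_n\circ\chi_n$ either, because $|\chi_n|>2$.
This contradicts Proposition~\ref{prop:pers} for the plaque $y_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose that $M$ has a continuous geodesic foliation of constant type.
Then its Euler characteristic is zero. By Hirzebruch proportionality, the rank of $\fr k$ is smaller than the absolute rank of $\fr g$.
By~\eqref{eq:half} and Proposition~\ref{prop:rank}, the algebra $\fr l'$ satisfies the hypotheses of Lemma~\ref{lem:lie}.
Hence $\fr l'\cong\fr{so}(m+1,1)$ with $m\ge2$. This contradicts Proposition~\ref{prop:real}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Foliations without a compact quotient}
For each point $\xi$ of the visual boundary of $X$, the geodesics that end at $\xi$ form an analytic foliation of $X$ of constant type.
Every type occurs in this way. So the obstruction in Theorem~\ref{thmA} is not local.

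\subsection{A foliation of the complement of a totally geodesic subspace}
Let $X$ be the product of two hyperbolic planes, and let $Y$ be the diagonal.
Move a point $(p,q)\notin Y$ by sliding $p$ and $q$ with equal speed along the oriented geodesic from $p$ to $q$.
This defines an analytic geodesic foliation of constant type of $X\setminus Y$.
It is invariant under the diagonal action of $\mathrm{PSL}(2,\R)$, and each orbit of this group is a union of disjoint leaves.
On $Y$ itself, the corresponding geodesics cross.
So an orbit of $\mathrm{PSL}(2,\R)$ made of leaves is not in itself a contradiction. This is why Proposition~\ref{prop:descent} has to come before Lemma~\ref{lem:arc}.

\appendix
\section{Dimensions of subalgebras of rank one}\label{sec:app}

We use the classification of real simple Lie algebras; see~\cite{Hel}.
As before, $0\ne H\in\fr p$ and $N=\dim\fr u$.

\begin{lemma}\label{lem:lie}
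Let $\fr g$ be simple, of real rank at least $2$, and of absolute rank larger than the rank of $\fr k$. Assume~\eqref{eq:exc}.
Let $\fr l'=\bigoplus_i\fr l_i$ be a $\theta$-stable semisimple subalgebra normalized by $H$. Suppose that each simple ideal $\fr l_i$ has real rank one, and that $N_i=\dim(\fr u\cap\fr l_i)\ge1$.
If
\[
\nu:=\sum_i(N_i-1)\ge N/2,
\]
then $\fr l'\cong\fr{so}(m+1,1)$ for some $m\ge2$.
\end{lemma}

\begin{proof}
Let $r\ge1$ be the number of ideals with $N_i\ge2$. They are listed below, with the least dimension $d_i$ of a nontrivial real representation and the rank $\rho_i$ of $\fr k\cap\fr l_i$.
\[
\begin{array}{c|cccc}
\fr l_i&\fr{so}(j,1),\ j\ge3&\fr{su}(j,1),\ j\ge2&\fr{sp}(j,1),\ j\ge2&\fr f_{4(-20)}\\ \hline
N_i-1&j-2&2j-2&4j-2&14\\
d_i&j+1&2j+2&4j+4&26\\
\rho_i&\lfloor j/2\rfloor&j&j+1&4
\end{array}
\]
The algebra $\fr u\cap\fr l_i$ is abelian only in the first column.

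A faithful real representation of $\fr l'$ has dimension $n\ge\sum d_i$. This follows by induction, because an irreducible representation on which two commuting noncompact ideals act nontrivially has multiplicity at least $2$ for each of them. Hence
\begin{equation}\label{eq:rep}
\nu\le n-3r .
\end{equation}
The algebra $\fr g$ is complex, or $\fr{sl}(n,\R)$, or $\fr{so}(p,q)$ with $p,q\ge3$ odd and $p+q\ge8$, or $\fr e_{6(6)}$.

\emph{The complex case.}
The ideal $\fr l'\cap\sqrt{-1}\,\fr l'$ is a sum of copies of $\fr{sl}(2,\mathbb C)$, each with $N_i=2$.
Let $\fr v\subset\fr u$ be the complex span of $\fr u\cap\fr l'$.
Each of these copies contributes $2=2(N_i-1)$ to $\dim_\R\fr v$, and each of the other ideals contributes $2N_i$.
So $\nu\ge N/2$ forces $\fr l'$ to be complex and to contain $\fr u$.
Then $\fr l'=\fr g$, which is impossible, since $\fr g$ has rank at least $2$.

\emph{The case $\fr{sl}(n,\R)$.}
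If $H$ has no eigenspace of dimension $n-1$, then $N\ge2n-4$, against~\eqref{eq:rep}.
If it has one, then $\fr u\cap\fr l_i$ and its transpose generate $\fr{sl}(N_i+1,\R)$. So all $N_i$ equal $1$, and $\nu=0$.

\emph{The case $\fr{so}(p,q)$.}
Let $n=p+q$, and let $j$ be the number of positive eigenvalues of $H$ on $\R^n$, counted with multiplicity.

If $j=1$, then $\fr u$ and $\fr s$ are abelian copies of $\R^{p-1,q-1}$, and an element of $\fr u$ commutes with an element of $\fr s$ only if they are proportional.
If $\fr l'$ had two simple ideals, all $N_i$ would equal $1$. So $\fr l'$ is simple, and it is in the first column.

If $j\ge2$, then $N\ge j(n-2j)+j(j-1)/2$.
It follows that either $N\ge2n-7$, or else $n=N=10$ and $\fr u$ is abelian.
In the first case $\nu\ge n-3$, and in the second $\nu\ge5$.
In both cases, \eqref{eq:rep} and the table show that $r=1$, and that the ideal with $N_i\ge2$ is in the first column and has $d_i\ge n-2$.
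Under this ideal, $\R^n$ is the orthogonal sum of an irreducible module and of a trivial module of dimension at most $2$.
So its centralizer in $\fr g$ has no noncompact simple subalgebra, and there are no other ideals.

\emph{The case $\fr e_{6(6)}$.}
Here $N\ge16$, and $N\ge21$ if $\fr u$ is not abelian.
Since $\fr k=\fr{sp}(4)$, we have $\sum\rho_i\le4$. The last column does not occur, because $\fr{so}(9)$ does not embed in $\fr{sp}(4)$.
If the third column does not occur either, then $\nu\le\sum(2\rho_i-1)\le7$.
If it does, then $\nu\le10$ and $N\ge21$.
In both cases $\nu<N/2$.
\end{proof}

\end{document}
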